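\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}{Sublemma}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\begin{document}
\title[Knots of bounded 3-width]{Infinitely many knots have the same 3-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hass, Rubinstein and Thompson proved that only finitely many knots have
2-width below a given bound. We show that this fails for their 3-width.
Contrary to their expectation, the 3-width of the torus knot of type
$(2,q)$ is bounded independently of $q$. For the type $(p,q)$, $p<q$, it
lies between two polynomials in $p$.
\end{abstract}
\maketitle

\section{Introduction}

All knots in this paper are smoothly embedded circles in $\R^3$, and $[K]$
stands for the isotopy class of $K$. A plane is {\em tangent\/} to $K$ if it
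contains a tangent line of $K$, and {\em transverse\/} otherwise.

Several invariants of $[K]$ come from the way planes cut $K$. The oldest is
Schubert's bridge index $b[K]$, from 1954~\cite{schubert}. In 1987, Gabai
refined it as follows~\cite{gabai}. Take a height function which is Morse on
$K$ with distinct critical values, choose one level plane between each two
consecutive critical values, and add up the numbers of points of $K$ on these
planes. The least such sum in $[K]$ is the {\em width\/} $w_1[K]$. In the same
year, Kuiper looked at all directions at once~\cite{kuiper}. His
{\em geometric degree\/} is the minimum over $[K]$ of the largest number of
points of the knot on a transverse plane.

In 2006, Hass, Rubinstein and Thompson extended Gabai's definition to larger
families of surfaces~\cite{hrt}. Let $X_2$ be the space of vertical planes,
$X_3$ the space of all planes, and $X_4$ the space of all planes and round
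spheres. A {\em chamber\/} of $K$ in $X_k$ is a path component of the set of
members of $X_k$ transverse to $K$. All members of a chamber meet $K$ in the
same number of points, called the {\em width\/} of the chamber. The
{\em $k$-width\/} $w_k(K)$ is the sum of the widths of all chambers, and
$$w_k[K]=\min_{K'\in[K]}w_k(K').$$
It is customary to take the curves in general position. Our results hold with
or without this restriction.

\begin{thm}[Hass--Rubinstein--Thompson]\label{thm:hrt}
For each $n$, only finitely many knot types have 2-width at most $n$. The
torus knot of type $(2,q)$ has 2-width $2q+4$.
\end{thm}

The 3-width involves no preferred direction, and it is natural to ask whether
it has the same finiteness property. The torus knots of type $(2,q)$ are the
first test, because Kuiper had placed them so as to meet every plane at most
eight times. Hass, Rubinstein and Thompson considered this test and wrote that
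the 3-width of these knots ``does not appear to be
bounded''~\cite[Section~2]{hrt}. To our knowledge the matter has stayed open.
The only later estimate we know is Ozawa's lower bound for the 3-width in terms
of the geometric degree, which he calls the
supertrunk~\cite[Proposition~1.16]{ozawa}.

\section{Knots of bounded 3-width}

The test comes out the other way.

\begin{thm}\label{thm:two-q}
The 3-width of the torus knot of type $(2,q)$ is bounded independently of $q$.
In particular, infinitely many knot types have the same 3-width.
\end{thm}

This is a case of a theorem on closed braids. For $1\le u<v\le m$, let
$$\tau_{u,v}=\sigma_{v-1}\cdots\sigma_{u+1}\,\sigma_u^2\,
\sigma_{u+1}\cdots\sigma_{v-1}$$
be the $m$-braid in which strand $v$ travels once around strands
$u,\dots,v-1$. Thus $\tau_{u,u+1}=\sigma_u^2$. The braids
$\tau_{u,u+1},\dots,\tau_{u,v}$ commute, and their product is the full twist on
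strands $u,\dots,v$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let the knot $K$
be the closure of an $m$-braid
\begin{equation}\label{eq:word}
\beta_0\,\tau_{u_1,v_1}^{\,n_1}\,\beta_1\cdots\tau_{u_r,v_r}^{\,n_r}\,\beta_r,
\end{equation}
where $\beta_0,\dots,\beta_r$ are words of total length $\ell$ in the letters
$\sigma_i^{\pm1}$. If the exponents $n_k$ are all nonnegative or all
nonpositive, then
$$w_3[K]\le C\,N^4,\qquad N=m(r+1)+\ell .$$
\end{thm}

The bound does not involve the exponents. Theorem~\ref{thm:two-q} follows by
taking the braids $\sigma_1\tau_{1,2}^{\,n}$. Likewise the pretzel knots of
type $(-2,3,q)$, which are the closures of
$\sigma_1^q\sigma_2\sigma_1^3\sigma_2$ and are hyperbolic for odd $q\ge7$, have
bounded 3-width. So finiteness fails even among hyperbolic knots. By
Theorem~\ref{thm:hrt}, the 2-width is not bounded by any function of the
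3-width, although $X_2\subset X_3$.

The 3-width does control the one-parameter invariants.

\begin{thm}\label{thm:lower}
Every knot satisfies $w_1[K]\le2w_3[K]$ and $2b[K]\le w_3[K]$.
\end{thm}

For torus knots we obtain estimates on both sides. They show that a set of
torus knots has bounded 3-width exactly when it has bounded bridge index.

\begin{cor}\label{cor:torus}
There is an absolute constant $C$ such that, for all coprime $2\le p<q$, the
torus knot $T$ of type $(p,q)$ satisfies
$$(p+1)(p+2)\le w_3[T]\le Cp^8.$$
\end{cor}

We do not compute the constants, and we do not claim that the exponents are
optimal. Our method uses the coherent orientation of the twisted strands, and
it does not apply to round spheres. We leave the following statements open.

\begin{conj}
The 3-width is unbounded on the twist knots.
\end{conj}

\begin{conj}
For each $n$, only finitely many knot types have 4-width at most $n$.
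\end{conj}

Like Kuiper~\cite{kuiper}, we place a braid in a thin tube around a fixed
curve, and like Adams et al.~\cite{adams} we confine the braiding to a short
arc. Those papers count critical points. To count chambers, we need an arc
along which no tangent plane touches the curve a second time. Curves in
projective space with this property appear in the work of Mikhalkin and Orevkov
on maximally writhed links~\cite{mo}. The new observation is that strands which
twist along such an arc, against the sense of its torsion, create no closed
curves of doubly tangent planes, however often they twist.

\section{Proof of Theorem~\ref{thm:main}}

The proof rests on a local computation, Lemma~\ref{lem:local}, and a
topological count, Lemma~\ref{lem:count}.

For smooth arcs $\alpha_1,\alpha_2\colon J\to\R^3$ on a compact interval $J$,
put
$$G_{\alpha_1,\alpha_2}(a,b)=
\det\bigl(\alpha_1'(a),\,\alpha_2'(b),\,\alpha_1(a)-\alpha_2(b)\bigr).$$
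This vanishes if some plane is tangent to $\alpha_1$ at $a$ and to $\alpha_2$
at $b$. We also use the coordinates $s,x$ given by $a=s-x$, $b=s+x$. By Taylor's
formula, $G_{\alpha,\alpha}(a,b)/(b-a)^4$ extends smoothly to the diagonal,
where it equals $\frac1{12}\det(\alpha',\alpha'',\alpha''')$. We say that
\begin{itemize}
\item $\alpha$ is {\em positive\/} if $G_{\alpha,\alpha}/(b-a)^4>0$ on
$J\times J$;
\item $\alpha_1,\alpha_2$ are {\em skew\/} if $G_{\alpha_1,\alpha_2}$ has no
zero on $J\times J$;
\item $\alpha_1,\alpha_2$ form a {\em regular pair\/} if
$\partial_xG_{\alpha_1,\alpha_2}\ne0$ at every zero of $G_{\alpha_1,\alpha_2}$
on $J\times J$.
\end{itemize}
All three conditions are open in the $C^\infty$ topology. Skew arcs form a
regular pair.

We identify a function $f\colon J\to\R^2$ with its graph $t\mapsto(t,f(t))$,
and write $[\,\cdot\,,\cdot\,]$ for the determinant in $\R^2$. Row operations
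give $G_{f,g}=[V,U]$, where
\begin{equation}\label{eq:UV}
U=g'(b)-f'(a),\qquad V=g(b)-f(a)-x\bigl(f'(a)+g'(b)\bigr).
\end{equation}

\begin{lem}\label{lem:local}
Let $F\colon J\to\R^2$ be positive.
\begin{enumerate}
\item[(i)] If $\lambda\ne\mu$, then $F+\delta\lambda F''$ and $F+\delta\mu F''$
are skew for all small $\delta>0$.
\item[(ii)] If $w\colon J\to\R^2$ is smooth and $[w,w']<0$, then $F-\delta w$
and $F+\delta w$ form a regular pair for all small $\delta>0$.
\end{enumerate}
\end{lem}

{\sc Proof:} In both cases $U=U_0+\delta U_1$ and $V=V_0+\delta V_1$. Here
$U_0$ and $V_0$ are odd in $x$, and
$$U_0=2xF''(s)+O(x^3),\qquad V_0=-\tfrac23x^3F'''(s)+O(x^5).$$
Positivity says that $[V_0,U_0]=x^4A_0(s,x)$ with $A_0>0$. In particular
$[F'',F''']=\frac34A_0(s,0)>0$. For any fixed $x_0>0$, it follows that $G>0$ on
$\{|x|\ge x_0\}$ once $\delta$ is small. So it suffices to treat
$|x|\le x_0$ for some $x_0$ independent of $\delta$. We will use
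\begin{equation}\label{eq:amgm}
2\delta|x|^3\le|x|\,(x^4+\delta^2).
\end{equation}

(i) From (\ref{eq:UV}) we get
$$U_1=(\mu-\lambda)F'''(s)+O(x),\qquad V_1=(\mu-\lambda)F''(s)+O(x^2).$$
Hence $[V_1,U_0]$ and $[V_0,U_1]$ are both $O(x^3)$, and (\ref{eq:amgm}) gives
$$G=x^4A_0(s,0)+\delta^2(\mu-\lambda)^2[F''(s),F'''(s)]
+O\bigl(|x|(x^4+\delta^2)\bigr).$$
This is positive for $|x|\le x_0$ if $x_0$ is small.

(ii) Now
\begin{align*}
U_1&=w'(s+x)+w'(s-x),\\
V_1&=w(s+x)+w(s-x)-x\bigl(w'(s+x)-w'(s-x)\bigr)
\end{align*}
are even in $x$. Therefore
$$G=x^4A_0+\delta xA_1+\delta^2A_2,$$
where $A_1$ and $A_2$ are smooth, even in $x$ and independent of $\delta$, and
$A_2(s,0)=4[w(s),w'(s)]<0$. Since $\partial_xA_1=O(x)$, we obtain
\begin{align*}
x\,\partial_xG-G&=3x^4A_0-\delta^2A_2+x^5\partial_xA_0
+\delta x^2\partial_xA_1+\delta^2x\,\partial_xA_2\\
&=3x^4A_0(s,0)-\delta^2A_2(s,0)+O\bigl(|x|(x^4+\delta^2)\bigr).
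\end{align*}
This is positive for $|x|\le x_0$ if $x_0$ is small. Thus
$x\,\partial_xG>0$ at every zero of $G$.~\qed

\medskip
A point $(\nu,d)$ of the unit sphere $S^3\subset\R^3\times\R$ with $\nu\ne0$
represents the oriented plane $\{y:\nu\cdot y=d\}$. For a finite union $A$ of
compact arcs, let $\Sigma(A)\subset S^3$ be the set of oriented planes tangent
to $A$. Write $b_j$ for the Betti numbers with coefficients in $\Z/2$.

We call a set or function {\em definable\/} if it is definable in the structure
$\R_{\rm an,exp}$, which is o-minimal~\cite{dm}. All we need to know is that
polynomials, $e^t$, and the sine and cosine on bounded intervals are definable,
that definability is preserved by first-order constructions such as
$A\mapsto\Sigma(A)$, and the following two facts~\cite[Chapters~8 and~9]{vdd}.
Finitely many compact definable sets can be triangulated simultaneously. The
members of a definable family, that is, one given by a single formula with real
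parameters, have only finitely many homeomorphism types.

For a definable knot $K$, Alexander duality in $S^3$ shows that
\begin{equation}\label{eq:duality}
\text{the number of chambers of $K$ in $X_3$ is at most }1+b_2(\Sigma(K)).
\end{equation}
The next lemma is a special case of Basu's estimates~\cite{basu}.

\begin{lem}\label{lem:count}
If $Y$ is a union of $n$ members of a fixed definable family of compact sets,
then $b_1(Y)=O(n^2)$ and $b_2(Y)=O(n^3)$.
\end{lem}

{\sc Proof:} Let $Y=Y_1\cup\dots\cup Y_n$. The Mayer--Vietoris spectral
sequence gives
$$b_j(Y)\le\sum_{1\le|S|\le j+1}b_{j+1-|S|}\Bigl(\bigcap_{i\in S}Y_i\Bigr).$$
Intersections of at most three members form a definable family, so their Betti
numbers are uniformly bounded.~\qed

\medskip
We now construct the knot. Fix a definable nondecreasing smooth function $\chi$
which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. It can be made from
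$e^{-1/t}$. For an interval $L=[t_0,t_1]$, put
$\chi_L(t)=\chi\bigl((t-t_0)/(t_1-t_0)\bigr)$.

Let $\xi$ be a smooth $2\pi$-periodic function, definable on $[-\pi,\pi]$, with
$\xi(t)=t$ near $0$. The core of our tube is the closed curve
$$c(t)=\bigl(\xi(t),F(t)\bigr),\qquad F(t)=(1-\cos t)(\cos t,\sin t).$$
The plane curve $F$ is a cardioid. It is simple, and regular except at $t=0$,
where $\xi'=1$. So $c$ is a smooth unknot.

\begin{sublem}\label{sub:core}
There is a compact interval $I\subset(-1,1)$ around $0$ such that:
\begin{enumerate}
\item[(a)] on $I$, the curve $c$ is the graph of $F$, it is positive, and the
first coordinate of $F''$ is positive;
\item[(b)] $G_{c,c}(a,b)>0$ for all $a\in I$ and all $b\ne a$ in $\R/2\pi\Z$;
\item[(c)] an arc sufficiently $C^3$-close to a subarc of $c|_I$ meets each
plane at most three times.
\end{enumerate}
\end{sublem}

{\sc Proof:} We have $c(0)=0$, and $c'(0),c''(0),c'''(0)$ are $(1,0,0)$,
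$(0,1,0)$, $(0,0,3)$. Hence
$$G_{c,c}(0,b)=[F(b),F'(b)]=(1-\cos b)^2.$$
The quotient $G_{c,c}(a,b)/(1-\cos(b-a))^2$ extends continuously to the whole
torus and equals $1$ for $a=0$. This proves (a) and (b) for short $I$.

For each unit vector $\nu$, there is $j\in\{1,2,3\}$ with
$|\nu\cdot c^{(j)}(0)|\ge1/\sqrt3$. If $I$ is short and $\alpha$ is $C^3$-close
to a subarc of $c|_I$, then $\nu\cdot\alpha^{(j)}$ has no zero. Rolle's theorem
gives (c).~\qed

\medskip
Next we make a model for one power of $\tau_{u,v}$. Take compact intervals
$J^-\subset J\subset J^+\subset I$, each in the interior of the next. For an
integer $n\ge0$, put
$$w=(\cos\varphi,-\sin\varphi),\qquad \varphi(t)=t+2\pi n\,\chi_{J^-}(t).$$
Then $[w,w']=-\varphi'<0$. Outside $J^-$ we have $w=(\cos t,-\sin t)$, whatever
$n$ is. Given $\varepsilon,\delta,\delta'>0$, let
$H^\pm=F+\varepsilon uF''\pm\delta w$, and define $m$ functions on $J^+$ by
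\begin{equation}\label{eq:strands}
f_i=\begin{cases}
F+\varepsilon iF''&\text{if $i<u$ or $i>v$},\\
H^-+\delta' i\,(H^-)''&\text{if $u\le i<v$},\\
H^+&\text{if $i=v$}.
\end{cases}
\end{equation}

\begin{sublem}\label{sub:site}
If $\varepsilon$, then $\delta$, then $\delta'$ are chosen small enough, the
following hold.
\begin{enumerate}
\item[(a)] Over $J$, every $f_i$ is positive, the $f_i$ with $i\ne v$ are
pairwise skew, and each of them forms a regular pair with $f_v$.
\item[(b)] Over $J^+\setminus\operatorname{int}J^-$, the first coordinate of
$f_i$ increases strictly with $i$.
\item[(c)] Over $J^-$, the $f_i$ form the braid $\tau_{u,v}^{\pm n}$, where the
sign depends only on our convention for drawing braids.
\end{enumerate}
\end{sublem}

{\sc Proof:} For small $\varepsilon$, the arcs $F+\varepsilon iF''$,
$1\le i\le m$, are positive, and they are pairwise skew by
Lemma~\ref{lem:local}(i). Apply Lemma~\ref{lem:local}(ii) to
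$F+\varepsilon uF''$. For small $\delta$, the arcs $H^-$ and $H^+$ form a
regular pair. By openness, they are positive and skew to each $f_i$ with $i<u$
or $i>v$. Now apply Lemma~\ref{lem:local}(i) to $H^-$. For small $\delta'$, the
arcs $f_u,\dots,f_{v-1}$ are pairwise skew. By openness, they inherit the
properties just listed for $H^-$. This proves (a).

The first coordinates of $F''$ and $(H^-)''$ are positive on $J^+$, and that of
$w$ is positive outside $\operatorname{int}J^-$. This gives (b). Over $J^-$,
the first coordinates of the strands other than $f_v$ stay in the same order,
and $f_v$ stays between $f_{u-1}$ and $f_{v+1}$ when these exist. The strands
$f_u,\dots,f_{v-1}$ lie within $O(\delta')$ of $H^-$, while
$f_v-H^-=2\delta w$ turns $n$ times clockwise. This gives (c).~\qed

\medskip
Reflection preserves the 3-width, and it replaces each $\tau_{u,v}$ by its
inverse. We may therefore assume that the exponents in (\ref{eq:word}) have the
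sign that occurs in Sublemma~\ref{sub:site}(c).

Fix a smooth vector field $\vec e$ along $c$ which is nowhere tangent to $c$,
equals $(0,1,0)$ on $I$, and gives a push-off having linking number zero with
$c$. We can take $\vec e$ definable, by approximating with trigonometric
polynomials and patching with $\chi$. The objects $\chi,c,I,\vec e$ do not
depend on the braid.

For small $\varepsilon$, the strands $c+\varepsilon i\,\vec e$, $1\le i\le m$,
form the closure of the trivial $m$-braid. Choose disjoint compact intervals in
$I$, one for each of the $\ell$ letters and each of the $r$ powers in
(\ref{eq:word}), arranged in the order of that word. Modify the strands over
these intervals as follows.

Over the interval $L$ of a letter $\sigma_i^{\pm1}$, replace strands $i$ and
$i+1$ by
\begin{equation}\label{eq:letter}
F+\varepsilon\bigl(i+\chi_L,\ \kappa\chi_L(1-\chi_L)\bigr),\qquad
F+\varepsilon\bigl(i+1-\chi_L,\ -\kappa\chi_L(1-\chi_L)\bigr),
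\end{equation}
with $\kappa=\pm1$ chosen to give the required crossing.

Call the interval of the $k$-th power $J_k^+$, and choose
$J_k^-\subset J_k\subset J_k^+$ as above. Form the functions (\ref{eq:strands})
with $u=u_k$, $v=v_k$, $n=|n_k|$. Let $\rho$ equal $1$ on $J_k$, and equal
$\chi_L$ and $1-\chi_L$ on the left and right components $L$ of
$J_k^+\setminus\operatorname{int}J_k$, respectively. Over $J_k^+$, replace
strand $i$ by
\begin{equation}\label{eq:patch}
(1-\rho)\bigl(F+\varepsilon(i,0)\bigr)+\rho f_i .
\end{equation}
By Sublemma~\ref{sub:site}(b), this interpolation introduces no crossings. So
we have built a smooth knot of type $[K]$. It is naturally parametrized by
$\theta\in\R/2\pi m\Z$, and we say that the point with parameter $\theta$ lies
{\em over\/} $t=\theta\bmod2\pi$. By taking all the parameters
$\varepsilon,\delta,\delta'$ small, we make it as close to
$\theta\mapsto c(\theta)$ as we wish.

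Finally, add a small $\R^3$-valued trigonometric polynomial $\zeta$ in
$\theta/m$, of degree at most $d_0$, and call the result $\gamma$. For a large
absolute constant $d_0$, such polynomials realize all values of the $5$-jets at
any five distinct points. By the parametric transversality theorem, $\gamma$ is
then in general position for almost every $\zeta$. For small $\zeta$, the knot
type is unchanged, and the strands over each $J_k$ still satisfy
Sublemma~\ref{sub:site}(a) and Sublemma~\ref{sub:core}(c).

Let $W_k$ be the part of $\gamma$ over $J_k$, let $W=W_1\cup\dots\cup W_r$, and
let $R$ be the closure of $\gamma\setminus W$. Let $E\subset W$ be the part
over the collars $J_k\setminus\operatorname{int}J_k^-$, $1\le k\le r$.

\begin{sublem}\label{sub:tame}
The set $R\cup E$ is a union of $O(N)$ arcs, each lying in $R$ or in $E$, and
all belonging to one definable family which does not depend on the braid.
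\end{sublem}

{\sc Proof:} Cut the two strands (\ref{eq:letter}) at the ends of their
interval, and cut all strands over $\pi$ and over the ends of the intervals
$J_k^-,J_k,J_k^+$. This makes $2\ell+m+6mr$ cuts. Apart from the term $\zeta$,
each resulting arc in $R\cup E$ has the form $c+\lambda\vec e$, or
(\ref{eq:letter}), or (\ref{eq:patch}) with $w=(\cos t,-\sin t)$. Regard the
ends of the intervals and the coefficients, such as $\varepsilon i$, $\delta$
and $\delta'i$, as real parameters. Only boundedly many of them occur in each
formula, and the exponents $n_k$ do not occur at all. On each arc, $\zeta$ is a
sum of boundedly many terms $\vec y\cos(\omega t+\psi)$ with
$\vec y\in\R^3$, $t\in[-\pi,\pi]$, $\omega\in[0,d_0]$ and
$\psi\in[0,2\pi]$.~\qed

\medskip
The arcs over $J_k^-$ are also definable, although not uniformly in $n_k$. So
all the sets below can be triangulated.

\begin{sublem}\label{sub:apart}
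We may assume that the sets $\Sigma(W_k)$ are pairwise disjoint and that
$$\Sigma(W)\cap\Sigma(R)=\Sigma(E)\cap\Sigma(R).$$
\end{sublem}

{\sc Proof:} Let $\eta>0$ be smaller than the distances between different
intervals $J_k$, and smaller than the distance from each $J_k^-$ to the
complement of $J_k$. By Sublemma~\ref{sub:core}(b), $G_{c,c}(a,b)$ has a
positive lower bound for $a\in I$ and $\operatorname{dist}(a,b)\ge\eta$. We may
take $\gamma$ so $C^1$-close to $c$ that no plane is tangent to $\gamma$ both
at a point over such an $a$ and at a point over such a $b$. Then no plane is
tangent to two different $W_k$, and no plane tangent to $R$ is tangent at a
point over any $J_k^-$.~\qed

\begin{sublem}\label{sub:none}
$b_2(\Sigma(W))=0$.
\end{sublem}

{\sc Proof:} By Sublemma~\ref{sub:apart}, it is enough to treat one $W_k$. Let
$\alpha_1,\dots,\alpha_m$ be its strands, and put $v=v_k$. Since $\alpha_i$ is
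positive, no plane is tangent to it at two different points. Hence
$\Sigma(\alpha_i)$ is an embedded annulus, with one circle for each point of
$J_k$. The annuli with $i\ne v$ are pairwise disjoint, because those strands
are skew. By the Mayer--Vietoris sequence, it suffices to show that
$$Z_i=\Sigma(\alpha_i)\cap\Sigma(\alpha_v)$$
has $b_1(Z_i)=0$ for each $i\ne v$.

A plane in $Z_i$ is tangent to $\alpha_i$ at a unique parameter $a$ and to
$\alpha_v$ at a unique parameter $b$. This defines a continuous map from $Z_i$
to the zero set of $G=G_{\alpha_i,\alpha_v}$. The tangent lines at $a$ and $b$
are distinct. Otherwise the three vectors defining $G(a,b)$ would all be
parallel, and both partial derivatives of $G$ would vanish there, contrary to
regularity. So $(a,b)$ determines the plane up to orientation, and our map is
locally injective.

Since $\partial_xG\ne0$ on the zero set of $G$, the function $s=(a+b)/2$ is
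locally injective on that set. Thus $Z_i$ carries a continuous, locally
injective real function. A circle carries no such function, so the finite
complex $Z_i$ contains no circle. It is therefore a forest.~\qed

\medskip
We can now count the chambers. The Mayer--Vietoris sequence and
Sublemmas~\ref{sub:apart} and~\ref{sub:none} give
\begin{align*}
b_2(\Sigma(\gamma))&\le b_2(\Sigma(R))+b_1\bigl(\Sigma(E)\cap\Sigma(R)\bigr)\\
&\le b_2(\Sigma(R))+b_1(\Sigma(E))+b_1(\Sigma(R))+b_2(\Sigma(E\cup R)).
\end{align*}
By Sublemma~\ref{sub:tame} and Lemma~\ref{lem:count}, the last line is
$O(N^3)$. By (\ref{eq:duality}), $\gamma$ has $O(N^3)$ chambers.

A transverse plane meets each arc of Sublemma~\ref{sub:tame} in a finite set.
These intersections belong to one definable family, so their sizes are bounded
by an absolute constant. The plane meets each of the $mr$ strands of $W$ at
most three times. Hence every chamber has width $O(N)$, and
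$w_3(\gamma)=O(N^4)$ with an absolute implied constant.~\qed

\section{An example}

The sense of twisting in Lemma~\ref{lem:local}(ii) matters. Take the twisted
cubic $F(t)=(t^2/2,\,t^3/6)$ on a compact interval, and let
$w(t)=(\cos\omega t,\sin\omega t)$. Put $M=\cos\omega x+\omega x\sin\omega x$.
For the strands $F\mp\delta w$, formula (\ref{eq:UV}) gives
\begin{align*}
G={}&\tfrac43x^4+4\delta xM\,(s\cos\omega s-\sin\omega s)\\
&-\tfrac43\delta\omega x^3\cos\omega x\,\sin\omega s
+4\delta^2\omega M\cos\omega x .
\end{align*}
Fix $\omega\ne0$ and let $\delta$ be small. All zeros of $G$ then lie near the
diagonal $x=0$.

If $\omega<0$, then $G<0$ on the diagonal, and the zeros lie on arcs which run
along its two sides without turning back. This is the situation used above.

If $\omega>0$, then by (\ref{eq:amgm}) we have $G>0$ on each line
$s=\text{const}$ for which $s\cos\omega s=\sin\omega s$. For large $\omega$,
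there is about one such line per half twist. Between two consecutive lines,
$G$ is negative at a point with $x=\pm\sqrt\delta$, since the second term, of
order $\delta^{3/2}$, dominates there. So the zero set of $G$ contains a closed
curve between each two of the lines, and the proof of Sublemma~\ref{sub:none}
breaks down.

This is why we put all the twisting on one short arc, with torsion of the right
sign, rather than spreading it around the tube.

\section{Lower bounds and torus knots}

{\sc Proof of Theorem~\ref{thm:lower}:} Let $K$ be any representative, regarded
as a knot in $\R^3\cup\{\infty\}$. By a {\em chain\/} we mean a sequence of
smooth balls $B_0\subset B_1\subset\dots\subset B_h$, with boundaries
transverse to $K$, satisfying two conditions. First, $B_0\cap K=\emptyset$ and
$K\subset B_h$. Second, each shell $B_{j+1}\setminus\operatorname{int}B_j$ has
a product structure $S^2\times[0,1]$ in which the second coordinate has exactly
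one critical point on $K$, and that point is nondegenerate. Stacking the shells
produces a height function. So every chain satisfies
\begin{equation}\label{eq:chain}
w_1[K]\le\sum_j|K\cap\partial B_j|.
\end{equation}

An {\em oriented chamber\/} is a path component of the space of oriented planes
transverse to $K$. Each chamber is covered by at most two of them. An oriented
plane bounds a ball in $\R^3\cup\{\infty\}$ on its negative side. By isotopy
extension, any two balls obtained from the same oriented chamber are related by
a diffeomorphism which preserves $K$ and is isotopic to the identity. We say
that a ball {\em belongs\/} to an oriented chamber if it is related in this way
to the balls obtained from that chamber.

Choose a linear height function which is Morse on $K$ with distinct critical
values, and take one level plane in each interval of regular values. Replace
these planes by nearby concentric spheres with a very distant center. This
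gives a chain in which every ball belongs to an oriented chamber.

Among all chains with that property, take a shortest one. Suppose that $B_i$
and $B_j$, $i<j$, belong to the same oriented chamber. Let $\phi$ be a
diffeomorphism as above with $\phi(B_i)=B_j$. Then
$$\phi(B_0)\subset\dots\subset\phi(B_i)=B_j\subset B_{j+1}\subset\dots
\subset B_h$$
is a shorter chain with the same property, a contradiction. So no oriented
chamber is used twice, and (\ref{eq:chain}) gives $w_1[K]\le2w_3(K)$.

A height function has at least $2b[K]$ critical points on the knot, so
$w_1[K]\ge2(2b[K]-1)$. Hence $2b[K]-1\le w_3[K]$. Since $w_3[K]$ is even, the
second inequality follows.~\qed

\medskip
{\sc Proof of Corollary~\ref{cor:torus}:} Write $q=np+j$ with $0<j<p$. Then $T$
is the closure of the $p$-braid
$$(\sigma_1\sigma_2\cdots\sigma_{p-1})^j\,
\tau_{1,2}^{\,n}\tau_{1,3}^{\,n}\cdots\tau_{1,p}^{\,n}.$$
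Here $m=p$, $r=p-1$ and $\ell\le(p-1)^2$, so $N<2p^2$. The upper bound follows
from Theorem~\ref{thm:main}.

For the lower bound we use the counting argument of~\cite{hrt,ozawa}. Kuiper
proved that the geometric degree of $T$ is $\min\{4p,2q\}$~\cite{kuiper}, which
is at least $2p+2$. So every representative has a transverse plane meeting it
at least $2p+2$ times. Tilt this plane slightly to a generic direction and
translate it away from the knot. The number of intersection points changes by
two at a time. Hence there are chambers of widths $2,4,\dots,2p+2$, and these
widths add up to $(p+1)(p+2)$.~\qed

\end{document}
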